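\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{\bf Parallel approximation of non-interactive\\
zero-sum quantum games with sublinear work}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
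Jain and Watrous showed that equilibrium points of non-interactive zero-sum
quantum games can be approximated in parallel. We show that this can be done
without reading most of the game. If the two messages have equal dimension and
the payoff observable has $N$ entries, then an $\varepsilon$-equilibrium can be
found in depth $\tO(1/\varepsilon)$ with $\tO(N^{3/4}/\varepsilon^2)$ work.
More generally, for message dimensions $n,m$ and an $s$-sparse observable,
reading $\tO(s(n+m)/\varepsilon^2)$ entries suffices, and we prove a matching
lower bound. For a referee given as a quantum circuit with $p$-qubit messages,
we obtain a quantum simulation of polynomial depth and size $2^p$ times a
polynomial, which is optimal among black-box simulations of polynomial depth.
\end{abstract}

\section{Introduction}

Quantum proof systems with competing provers are modeled by zero-sum games in
which the players send quantum states. In the simplest such game, Alice sends an
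$n$-dimensional state $\rho$, Bob sends an $m$-dimensional state $\sigma$, and a
referee measures the two together. Alice's expected payoff is
$\ip{R}{\rho\otimes\sigma}$ for a Hermitian matrix $R$ with $N=(nm)^2$ entries.

Jain and Watrous \cite{JW09} gave a parallel algorithm that finds an
$\varepsilon$-approximate equilibrium point in $O(\log(nm)/\varepsilon^2)$
iterations, and deduced that $\mathrm{QRG}(1)\subseteq\mathrm{PSPACE}$. Gutoski
and Wu \cite{GW13} extended the containment to games with two turns. Vasconcelos
et al.\ \cite{V25} reduced the number of iterations to
$O(\log(nm)/\varepsilon)$. Each of these algorithms processes all of $R$ in
every iteration.

For classical games this is unnecessary: the randomized parallel algorithm of
Grigoriadis and Khachiyan \cite{GK95} reads only $\tO(1/\varepsilon^2)$ rows and
columns of the payoff matrix. Sampling methods are also known for semidefinite
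programs, viewed as games between one quantum and one classical player
\cite{JNT11,GH11}. The most recent of these, and the closest to our setting, is
the sublinear algorithm for sparse programs of Brand\~ao, Dalzell, Gily\'en and
Vasconcelos \cite{BDGV26}. A classical player's strategy can be replaced by a
sample from it, which selects a small part of the input. A quantum strategy has
no such sample. Measuring it in the standard basis loses its off-diagonal
entries, and its eigenvectors may each involve all of $R$. We know of no earlier
sublinear algorithm for two quantum players.

The main result of this paper is such an algorithm, together with a proof that
the number of entries it reads is optimal up to logarithmic factors. For $n=m$
the comparison is as follows.
\begin{center}
\begin{tabular}{lccc}
 & depth & work & entries read\\ \hline
Jain and Watrous \cite{JW09} & $\tO(\varepsilon^{-2})$ &
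  $\tO(N\varepsilon^{-2})$ & $N$\\
Vasconcelos et al.\ \cite{V25} & $\tO(\varepsilon^{-1})$ &
  $\tO(N\varepsilon^{-1})$ & $N$\\
Theorem~\ref{thm:main} & $\tO(\varepsilon^{-1})$ &
  $\tO(N^{3/4}\varepsilon^{-2})$ & $\tO(N^{3/4}\varepsilon^{-2})$\\
Theorem~\ref{thm:lower} (lower bound) & any & &
  $\widetilde\Omega(\min\{N^{3/4}\varepsilon^{-2},N\})$
\end{tabular}
\end{center}
If $R$ has $s$ nonzero entries per row, the work at constant accuracy is
$\tO(s(n+m))$, while the input has size $snm$.

We also reduce the size of the simulation of $\mathrm{QRG}(1)$. The simulation
in \cite{JW09} has polynomial depth, but it writes down $R$, so its size is at
least $2^{4p}$ for $p$-qubit messages. We give quantum circuits of polynomial
depth and size $2^p$ times a polynomial. This is the cost of trying every
classical $p$-bit message of a single prover.

These are improvements in total work. Our depth matches that of \cite{V25} up to
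logarithmic factors, and we do not place $\mathrm{QRG}(1)$ in a class smaller
than $\mathrm{PSPACE}$. The algorithms are randomized, which is necessary for
sublinear work even in classical games \cite{GK95}.

The outer loop of the algorithm is the stochastic mirror-prox method
\cite{Nem04,JNT11}. Where full matrix exponentials are too expensive we use the
Gaussian sketch of \cite{AK07,BBN13}. Short proofs of both are included. The new
ingredients are an unbiased entry-sampling estimator whose variance does not
depend on $n$, $m$ or $s$ (Lemma~\ref{lem:entries}), the lower bound
(Section~\ref{sec:lower}), and a way to evaluate the sketch with about $2^p$
parallel calls to the referee (Section~\ref{sec:qrg}).

\section{Preliminaries and definitions}

\subsection{Non-interactive zero-sum quantum games}

Let $\A=\C^n$ and $\B=\C^m$ with $n,m\ge2$, and write $L=\ln(nm)$. We use
$\norm{\cdot}$ for the spectral norm of a matrix and the Euclidean norm of a
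vector, $\norm{\cdot}_1$ for the trace norm, and $\norm{\cdot}_2$ for the
Frobenius norm. The inner product is $\ip{X}{Y}=\tr(X^*Y)$. Eigenvalues are
ordered as $\lambda_1\ge\lambda_2\ge\cdots$, and $E_{a,a'}$ is a matrix unit. A
\emph{state} is a positive semidefinite matrix of trace one.

A game is given by a Hermitian \emph{payoff observable} $R$ on $\A\otimes\B$. We
assume that it has been scaled by a known bound so that $\norm{R}\le1$. Define
\[
\Phi(\sigma)=\tr_{\B}\bigl(R(I\otimes\sigma)\bigr),\qquad
\Phi^*(\rho)=\tr_{\A}\bigl(R(\rho\otimes I)\bigr).
\]
Then $\ip{R}{\rho\otimes\sigma}=\ip{\rho}{\Phi(\sigma)}
=\ip{\Phi^*(\rho)}{\sigma}$. For Hermitian $Y$ we have
$\norm{\Phi(Y)}\le\norm{Y}_1$, and likewise for $\Phi^*$. The value $\alpha$ of
the game satisfies
$\lambda_m(\Phi^*(\rho))\le\alpha\le\lambda_1(\Phi(\sigma))$ for all states
$\rho,\sigma$. We call $(\rho,\sigma)$ an \emph{$\varepsilon$-equilibrium} if
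\[
\gap(\rho,\sigma)=\lambda_1(\Phi(\sigma))-\lambda_m(\Phi^*(\rho))
\le\varepsilon .
\]
Neither player can then gain more than $\varepsilon$ by deviating. For
$\norm{R}=1$ this agrees with the definition in \cite{JW09} up to a factor of
two. Statements proved below for $\Phi$ hold for $\Phi^*$ by symmetry.

\subsection{Additional notation and known inequalities}

For a Hermitian matrix $X$, let $\Psi(X)=\ln\tr e^X$ and $G(X)=e^X/\tr e^X$.
Note that $\lambda_1(X)\le\Psi(X)$. We will use the inequalities
\begin{align}
\Psi(Y)&\le\Psi(X)+\ip{G(Y)}{Y-X}-\tfrac12\norm{G(Y)-G(X)}_1^2,
\label{eq:pinsker}\\
\Psi(Y)&\le\Psi(X)+\ip{G(X)}{Y-X}+\tfrac12\norm{Y-X}^2.
\label{eq:smooth}
\end{align}
The first is the quantum Pinsker inequality for the relative entropy of $G(Y)$
with respect to $G(X)$. The second follows from the first by H\"older's
inequality and $ab\le(a^2+b^2)/2$.

We often work with pairs of matrices, one on $\A$ and one on $\B$. On pairs, $G$
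acts componentwise, while $\Psi$, inner products and \emph{squared} norms are
summed over the two components. Both inequalities remain valid. For a pair of
states $z=(\rho,\sigma)$, put $F(z)=(\Phi(\sigma),-\Phi^*(\rho))$. Then
\begin{equation}\label{eq:F}
\ip{z}{F(z)}=0,\qquad \norm{F(z)-F(z')}\le\norm{z-z'}_1,
\end{equation}
and $\gap(z)$ is the sum of the largest eigenvalues of the two components of
$F(z)$.

A random Hermitian matrix $H'$ is a \emph{$\gamma$-estimate} of $H$ if
\[
\norm{\E H'-H}\le\gamma\qquad\text{and}\qquad\E\norm{H'-H}^2\le\gamma .
\]
For pairs we require this of each component. If $H'$ is a $\gamma$-estimate of
$H$, and conditionally on $H'$ the matrix $H''$ is a $\gamma$-estimate of $H'$,
then $H''$ is a $4\gamma$-estimate of $H$.

We need two bounds on random matrices. First, let $Z_i$ be independent mean-zero
$d\times d$ matrices, and let $v$ be the larger of
$\norm{\sum_i\E Z_iZ_i^*}$ and $\norm{\sum_i\E Z_i^*Z_i}$. Then \cite{Tro16}
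\begin{equation}\label{eq:tropp}
\E\Bigl\lVert\sum_iZ_i\Bigr\rVert^2
=O\Bigl(v\ln(2d)+\ln^2(2d)\,\E\max_i\norm{Z_i}^2\Bigr).
\end{equation}
Second, let $W$ be a $D\times D$ real matrix with independent mean-zero entries
bounded by $b$ in absolute value, supported on a fixed pattern with at most $d$
positions in each row and column. Then
\cite[Theorem 3.1 and Corollary 3.3]{BvH16}
\begin{equation}\label{eq:bvh}
\E\norm{W}=O\bigl(b\sqrt d+b\sqrt{\ln D}\bigr).
\end{equation}

\section{The Main Result}

The input is a table with $s$ slots for each of the $nm$ rows of $R$. A slot is
either empty or holds a column index and the corresponding entry. Each nonzero
entry of a row occurs in exactly one of that row's slots. An ordinary dense
matrix is the case $s=nm$, and a classical game is a diagonal matrix, with
$s=1$. To \emph{read} an entry is to inspect one slot.

Work and depth refer to a parallel random access machine in which arithmetic
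operations and draws of uniform or Gaussian numbers have unit cost. The notation
$\tO$ hides powers of $\log(nm/\varepsilon)$.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$, an $\varepsilon$-equilibrium can be found with
probability at least $2/3$ by reading $O(s(n+m)L^2/\varepsilon^2)$ entries of
$R$. This can be done within either of the following bounds:
\begin{enumerate}
\item[(a)] depth $\tO(\varepsilon^{-1})$ and work
$\tO\bigl(s(n+m)\varepsilon^{-2}+(n^3+m^3)\varepsilon^{-1}\bigr)$;
\item[(b)] depth $\tO(\varepsilon^{-3/2})$ and work
$\tO\bigl(s(n+m)\varepsilon^{-2}+\nu\varepsilon^{-5/2}\bigr)$, where
$\nu=\min\{n^2+m^2,\ s(n+m)\varepsilon^{-2}\}$.
\end{enumerate}
In case \textup{(b)} each output state is given as a mixture of
$\tO(\varepsilon^{-2})$ pure states.
\end{theorem}

For dense games with $n=m$, part (a) gives the bounds in the introduction. For
dense games of any shape with $\min\{n,m\}\ge\varepsilon^{-1/2}$, the work in
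part (b) equals the bound on the number of entries read, up to logarithmic
factors.

\subsection{The parallel algorithm}

The algorithm is described in Figure~\ref{fig:alg}. It calls a subroutine
$\textsc{Sample}$, which takes a pair $X$ of Hermitian matrices and returns a
pair of states $z$ and a pair of Hermitian matrices $f$. Each call uses fresh
randomness. The only requirement is that
\begin{equation}\label{eq:spec}
\text{both $F(z)$ and $f$ are $\gamma$-estimates of $F(G(X))$.}
\end{equation}

\begin{figure}[ht]
\noindent\hrulefill
\begin{center}\textbf{Algorithm}\end{center}
\begin{enumerate}
\item Let $\gamma=\varepsilon/220$, $T=\lceil80L/\varepsilon\rceil$ and
$X_0=(0,0)$.
\item For $t=0,\ldots,T-1$, compute
\begin{align*}
(z_t',f_t')&=\textsc{Sample}(X_t), & Y_t&=X_t+f_t'/2,\\
(z_t,f_t)&=\textsc{Sample}(Y_t), & X_{t+1}&=X_t+f_t/2.
\end{align*}
\item Output $\bar z=\frac1T\sum_{t=0}^{T-1}z_t$.
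\end{enumerate}
\caption{The outer loop, shared by all three implementations in this paper.}
\label{fig:alg}
\noindent\hrulefill
\end{figure}

\subsubsection{Accuracy of the algorithm}

\begin{lemma}\label{lem:outer}
If \eqref{eq:spec} holds, then $\gap(\bar z)\le\varepsilon$ with probability at
least $9/10$.
\end{lemma}

\begin{proof}
Fix $t$. Let $w'=G(X_t)$ and $w=G(Y_t)$, and write $f_t'=F(w')+\xi'$ and
$f_t=F(w)+\xi$. Apply \eqref{eq:smooth} to the step from $Y_t$ to $X_{t+1}$, and
\eqref{eq:pinsker} to the step from $X_t$ to $Y_t$. This gives
\[
\Psi(X_{t+1})-\Psi(X_t)\le
\tfrac12\ip{w}{f_t}+\tfrac18\norm{f_t-f_t'}^2-\tfrac12\norm{w-w'}_1^2 .
\]
By \eqref{eq:F}, we have $\ip{w}{f_t}=\ip{w}{\xi}$ and
$\norm{f_t-f_t'}^2\le3(\norm{w-w'}_1^2+\norm{\xi}^2+\norm{\xi'}^2)$. Hence
\[
\Psi(X_{t+1})-\Psi(X_t)\le
\tfrac12\ip{w}{\xi}+\tfrac38\bigl(\norm{\xi}^2+\norm{\xi'}^2\bigr).
\]
The pair $w$ is determined before the second call, so the right side has
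expectation at most $\gamma+\frac32\gamma$. Since $\Psi(X_0)=L$, we obtain
$\E\Psi(X_T)\le L+\frac52\gamma T$.

Next let $V_t=\frac12\sum_{i<t}(F(z_i)-f_i)$. Condition on everything before the
second call of iteration $t$. Each component of $F(z_t)-f_t$ then has mean of
norm at most $2\gamma$ and expected squared norm at most $4\gamma$. By
\eqref{eq:smooth}, $\E\Psi(V_{t+1})\le\E\Psi(V_t)+2\gamma+\gamma$, and so
$\E\Psi(V_T)\le L+3\gamma T$.

Finally, $X_T+V_T=\frac T2F(\bar z)$. As $\lambda_1$ is subadditive and bounded
by $\Psi$,
\[
\E\gap(\bar z)\le\frac2T\,\E\bigl[\Psi(X_T)+\Psi(V_T)\bigr]
\le\frac{4L}{T}+11\gamma\le\frac{\varepsilon}{10}.
\]
The gap is nonnegative, so Markov's inequality completes the proof.
\end{proof}

\subsubsection{Sampling the payoff observable}

We must estimate the matrix with entries
\[
\Phi(\sigma)_{a,a'}=\sum_{b,b'}R_{ab,a'b'}\,\sigma_{b',b}
\]
in spectral norm. Entrywise sampling of a matrix is a standard tool \cite{AM07},
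but here the sampling probabilities cannot depend on $R$, and we do not learn
$b'$ until we have read the slot. We therefore sample $b$ from the diagonal of
$\sigma$. Each entry of $R$ can be reached from its own row or, conjugated, from
the row of its transpose. We divide its contribution between these two rows in
proportion to their probabilities, which keeps every sample bounded.

Let $p_b=\sigma_{b,b}$ and let $r$ be a positive integer. For every
$a\in\{1,\ldots,n\}$ and $j\in\{1,\ldots,s\}$, perform $r$ independent trials of
the following kind. Draw $b$ with probability $p_b$ and read slot $j$ of row
$(a,b)$. If the slot is empty, put $Z=0$. If it refers to column $(a',b')$, put
\[
Z=\frac{R_{ab,a'b'}\,\sigma_{b',b}}{p_b+p_{b'}}\,E_{a,a'}.
\]
Let $H$ be the sum of $(Z+Z^*)/r$ over all $rsn$ trials.

\begin{lemma}\label{lem:entries}
For every state $\sigma$, it holds that $\E H=\Phi(\sigma)$ and
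$\E\norm{H-\Phi(\sigma)}^2=O(L/r+L^2/r^2)$.
\end{lemma}

\begin{proof}
Positivity of $\sigma$ gives $\abs{\sigma_{b',b}}^2\le p_bp_{b'}$. Terms with
$p_bp_{b'}=0$ therefore vanish, and we omit them. Summing over one trial for
each pair $(a,j)$,
\[
\sum_{a,j}\E Z=\sum_{a,b,a',b'}
\frac{p_b}{p_b+p_{b'}}\,R_{ab,a'b'}\,\sigma_{b',b}\,E_{a,a'}.
\]
Because $R$ and $\sigma$ are Hermitian, the adjoint of this matrix is the same
sum with $p_{b'}$ in the numerator. The two weights add to one, so
$\E H=\Phi(\sigma)$.

Every row and column of $R$ has Euclidean norm at most one. In particular
$\norm{Z}\le\sqrt{p_bp_{b'}}/(p_b+p_{b'})\le1/2$. The matrices $ZZ^*$ and $Z^*Z$
are diagonal. The $a$-th diagonal entry of $\sum\E ZZ^*$ is at most
\[
\sum_bp_b\sum_{a',b'}\abs{R_{ab,a'b'}}^2\,
\frac{p_bp_{b'}}{(p_b+p_{b'})^2}\le\frac14 ,
\]
and the $a'$-th diagonal entry of $\sum\E Z^*Z$ is at most
\[
\sum_{b'}p_{b'}\sum_{a,b}\abs{R_{ab,a'b'}}^2\,
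\frac{p_b^2}{(p_b+p_{b'})^2}\le1 .
\]
Now $(Z+Z^*)^2\le2(ZZ^*+Z^*Z)$, and centering can only decrease the expected
square of a Hermitian matrix. Thus $H-\E H$ is a sum of independent mean-zero
matrices of norm at most $2/r$, with $v\le5/(2r)$. The claim follows from
\eqref{eq:tropp}.
\end{proof}

For a suitable $r=O(L/\varepsilon)$, the matrix $H$ is a $(\gamma/4)$-estimate
of $\Phi(\sigma)$. To implement $\textsc{Sample}$ it is therefore enough to find
a pair of states $z$ such that
\begin{equation}\label{eq:state}
\text{$F(z)$ is a $(\gamma/4)$-estimate of $F(G(X))$,}
\end{equation}
and then to obtain $f$ by applying Lemma~\ref{lem:entries} to both components of
$z$. Finding $z$ does not involve $R$. The whole algorithm reads
$2Trs(n+m)=O(s(n+m)L^2/\varepsilon^2)$ entries.

\subsubsection{Complexity of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The estimator satisfies $\norm{H}\le sn$, so every matrix $X$ passed to
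$\textsc{Sample}$ has norm at most $\poly(nm/\varepsilon)$. For
$2^j\ge2\norm{X}$ we have $(I+X/2^j)^{2^j}=e^{X+\Delta}$, where $\Delta$
commutes with $X$ and $\norm{\Delta}\le\norm{X}^2/2^j$. Hence
$O(\log(nm/\varepsilon))$ squarings, each followed by normalization of the
trace, give a state within trace norm $\gamma/4$ of $G(X)$. This establishes
\eqref{eq:state} in depth $\tO(1)$ and work $\tO(n^3+m^3)$.

The trials of Lemma~\ref{lem:entries} run in parallel. Each draws its index by
binary search in the prefix sums of the diagonal, and the results are added after
sorting them by position. This takes depth $\tO(1)$ and work $\tO(rs(n+m))$.
There are $2T$ calls, and Lemma~\ref{lem:outer} gives correctness.
\end{proof}

\subsection{Extension to sparse and unbalanced games}

The term $n^3+m^3$ may dominate when $s$ is small or the dimensions are far
apart. We remove it by keeping the states in factored form. The next lemma is a
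variant of the estimator in \cite{BBN13}. A standard complex Gaussian vector $g$
is normalized so that $\E gg^*=I$.

\begin{lemma}\label{lem:sketch}
Let $X$ be a Hermitian matrix on $\B$, let $g_1,\ldots,g_k$ be independent
standard complex Gaussian vectors, and let $y_1,\ldots,y_k$ be random vectors
with
\begin{equation}\label{eq:vec}
\E\norm{y_i-e^{X/2}g_i}^2\le k^{-2}\tr e^X .
\end{equation}
Put $\hat\sigma=\sum_iy_iy_i^*/\sum_i\norm{y_i}^2$, or any state if the
denominator vanishes. Then $\Phi(\hat\sigma)$ is an $O(L^2/k)$-estimate of
$\Phi(G(X))$.
\end{lemma}

\begin{proof}
By shifting $X$ and rescaling the $y_i$ we may assume $\tr e^X=1$. Write
$\sigma=e^X$ and $x_i=\sigma^{1/2}g_i$. Let $\zeta=\frac1k\sum_i\norm{x_i}^2$
and $\sigma_0=\frac1{k\zeta}\sum_ix_ix_i^*$. Each $\norm{x_i}^2$ has mean one
and variance $\tr\sigma^2\le1$, so $\E(1-\zeta)^2\le1/k$. The matrix
$D=\Phi(\sigma_0-\sigma)$ has norm at most $2$, and
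\[
\zeta D=\frac1k\sum_i\Phi\bigl(x_ix_i^*-\norm{x_i}^2\sigma\bigr)
\]
is an average of independent mean-zero matrices with expected squared norm at
most $8$. By \eqref{eq:tropp}, $\E\norm{\zeta D}^2=O(L^2/k)$. From
$D=\zeta D+(1-\zeta)D$ we get $\E\norm{D}^2=O(L^2/k)$. The Cauchy--Schwarz
inequality then gives
\[
\norm{\E D}=\norm{\E(1-\zeta)D}=O(L/k).
\]

It remains to compare $\hat\sigma$ with $\sigma_0$. Let $P$ and $P'$ be the
matrices with columns $x_i/\sqrt k$ and $y_i/\sqrt k$. Viewed as vectors and
normalized, they purify $\sigma_0$ and $\hat\sigma$. Hence
$\norm{\hat\sigma-\sigma_0}_1\le2\norm{P-P'}_2/\sqrt\zeta$. Since
$\E\norm{P-P'}_2\le1/k$ and $\Pr[\zeta<1/4]\le2/k$, we have
$\E\norm{\hat\sigma-\sigma_0}_1\le8/k$. This distance never exceeds $2$, so its
expected square is also $O(1/k)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $k=O(L^2/\varepsilon)$ sufficiently large and let $\beta=400T$. Suppose
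that a component $X$ of the argument of $\textsc{Sample}$ has dimension $d$ and
satisfies $\norm{X}\le\beta$.

For a positive semidefinite matrix, the randomly started Lanczos method finds
the largest eigenvalue to relative error $\eta$, with failure probability at
most $1/k$, using $O(\eta^{-1/2}\log(dk))$ matrix-vector products \cite{KW92}.
Applied to $X+\beta I$ with $\eta=1/(2\beta)$, it yields a number
$\lambda\in[\lambda_1(X),\lambda_1(X)+1]$. Next, $e^{-t}$ has an explicit
uniform approximation on $[0,b]$, with error $\delta$, by a polynomial of degree
$O(\sqrt{(b+\log(1/\delta))\log(1/\delta)})$ \cite{SV14}. With
$\delta=1/(k\sqrt{ed})$, another $\tO(\sqrt\beta)$ products per vector give
\[
\E\norm{y_i-e^{(X-\lambda I)/2}g_i}^2\le d\delta^2
\le k^{-2}\tr e^{X-\lambda I}.
\]
Since $G(X-\lambda I)=G(X)$, Lemma~\ref{lem:sketch} gives \eqref{eq:state}. A
failure of the Lanczos method adds only $O(1/k)$ to the bias and the second
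moment, because $\Phi$ and $\Phi^*$ are bounded on states.

To justify the assumption on $\norm{X}$, consider a modified run in which any
call that violates it is answered exactly. This run satisfies \eqref{eq:spec}.
Each of the $4T$ components of the pairs $f_t,f_t'$ has expected norm at most
$2$, so with probability at least $99/100$ their norms sum to at most $800T$. In
that event no call violates the assumption, and the two runs coincide. The
actual run therefore succeeds with probability at least $9/10-1/100$.

Every $X_t$ and $Y_t$ has $\tO(\nu)$ nonzero entries, since each entry read
creates at most two. A matrix-vector product thus takes work $\tO(\nu)$ and
depth $\tO(1)$. The $k$ vectors are processed in parallel. Over all calls the
products take depth $\tO(T\sqrt\beta)=\tO(\varepsilon^{-3/2})$ and work
$\tO(Tk\sqrt\beta\,\nu)=\tO(\nu\varepsilon^{-5/2})$.

Lemma~\ref{lem:entries} also needs entries of the states, each of which costs
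$O(k)$ operations. We compute either all of them or only those requested,
whichever is cheaper, at total cost $\tO(\nu\varepsilon^{-2})$. Each output
state is a mixture of $Tk$ pure states.
\end{proof}

\section{Optimality of the Algorithm}\label{sec:lower}

A simple argument explains the exponent $3/4$. It applies even to algorithms
that output only the value of the game.

\begin{prop}
Let $n\ge m\ge3$. A randomized algorithm that distinguishes dense games of value
$0$ from those of value at least $1/3$, with probability $2/3$, must read
$\Omega(n^2m)$ entries.
\end{prop}

\begin{proof}
Let $v\in\B$ be the uniform unit vector. The game
$R_0=E_{1,1}\otimes(I-vv^*)$ has value $0$. For $1<a<a'$ and a cyclic shift $P$
of $\B$, let
\[
R=R_0+E_{a,a'}\otimes P+E_{a',a}\otimes P^*.
\]
This matrix has norm one. Suppose Alice plays $e_1$ with probability $2/3$ and
$(e_a+e_{a'})/\sqrt2$ otherwise. Since $Pv=v$,
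\[
\Phi^*(\rho)=\tfrac23(I-vv^*)+\tfrac16(P+P^*)\ge\tfrac13I .
\]
The $\binom{n-1}{2}m$ choices of $R$ differ from $R_0$ on disjoint sets of
entries. On input $R_0$, the algorithm must read from each of these sets with
probability at least $1/3$.
\end{proof}

For equilibrium points, the dependence on all four parameters is optimal.

\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. Suppose that
$\min\{s,n,m\}\ge CL$, $s\le nm$ and $\varepsilon\le1/C$. Then every randomized
algorithm that finds an $\varepsilon$-equilibrium with probability $2/3$ must
read
\[
\Omega\Bigl(\min\Bigl\{\frac{s(n+m)}{\varepsilon^2},\ \frac{snm}{L}\Bigr\}\Bigr)
\]
entries in the worst case.
\end{theorem}

The proof hides $\Omega(n)$ signs in the biases of the entries of $R$. Every
good strategy for Alice is correlated with these signs, while one entry carries
only $O(\varepsilon^2/s)$ bits of information about them.

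\begin{proof}
By exchanging the players we may assume $n\ge m$. Increasing $\varepsilon$ only
makes the task easier, so we may also assume $\varepsilon\ge C_1\sqrt{L/m}$ for
a large constant $C_1$, and prove the bound $\Omega(sn/\varepsilon^2)$. We
choose $C$ after $C_1$, so that $\varepsilon$ is still below any constant that
the proof requires.

\medskip\noindent\emph{The games.}
Let $q=\lfloor(n-1)/2\rfloor\ge n/3$, let $d=\min\{s,qm\}\ge s/3$, and let
$\mu=1/16$. Let $u\in\C^q$ and $v\in\C^m$ be the uniform unit vectors. Fix a set
$S$ of $d$ elements of $\Gamma=\mathbb Z_q\times\mathbb Z_m$ on which every
nontrivial character has average of modulus at most $\mu$. Such a set exists: by
Hoeffding's inequality for sampling without replacement, a random set fails with
probability at most $4qm\,e^{-d\mu^2/8}<1$. Let $P$ have entries
$P_{g,g+h}=1/d$ for $g\in\Gamma$ and $h\in S$, and zeros elsewhere. Its
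eigenvalues are the character averages, so
$\norm{P-uu^*\otimes vv^*}\le\mu$.

Fix also a scaled Laplacian $\Lambda$ of a bounded-degree expander on $m$
vertices \cite{Alo21}. It has $O(1)$ nonzero entries per row, and for an
absolute constant $\kappa>0$,
\[
\kappa(I-vv^*)\le\Lambda\le I-vv^* .
\]

Let $\ell\ge1$ be an absolute constant chosen below. Put
$\theta=\varepsilon/\mu$ and $\beta=\ell\theta$; we may assume $\theta\le\kappa$
and $\beta\le1$. Choose $\chi\in\{\pm1\}^q$ uniformly, and let $x=\chi/\sqrt q$.
Given $\chi$, choose independent signs $c_{g,h}$ for $g=(a,b)\in\Gamma$ and
$h\in S$, with mean $\beta\chi_a/\sqrt d$. Let $M_{g,g+h}=c_{g,h}/\sqrt d$, with
all other entries zero. With respect to
$\A=\C^q\oplus\C^q\oplus\C^{n-2q}$, define
\[
R=\begin{pmatrix}0&M/\ell&0\\ M^*/\ell&0&0\\ 0&0&I\otimes\Lambda\end{pmatrix}.
\]
This matrix has at most $s$ nonzero entries per row, in fixed positions. One
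read reveals at most one sign $c_{g,h}$.

Condition on $\chi$ and let $W=M-\E M$. Since
$\E M=\beta(\operatorname{diag}(\chi)\otimes I)P$,
\begin{equation}\label{eq:mean}
\norm{\E M-\beta\,xu^*\otimes vv^*}\le\mu\beta .
\end{equation}
We claim that, with probability at least $0.97$,
\begin{equation}\label{eq:good}
\norm{M}\le\ell,\qquad
\norm{(I\otimes v)^*W(I\otimes v)}\le\mu\beta,\qquad
\norm{(x\otimes I)^*W(u\otimes I)}\le\mu\beta .
\end{equation}
Indeed, \eqref{eq:bvh} and $d\ge L$ give $\E\norm{W}=O(1)$. We fix $\ell$ so
that the first inequality holds with probability $0.99$. The second matrix is a
sum of independent terms $(c_{g,h}-\E c_{g,h})E_{a,a'}/(m\sqrt d)$, with $md$
terms in each row and column. By \eqref{eq:tropp} its expected squared norm is
$O(L/m)$. The same calculation gives $O(L/q)=O(L/m)$ for the third matrix. As
$\mu\beta\ge\varepsilon\ge C_1\sqrt{L/m}$, Markov's inequality proves the claim.

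\medskip\noindent\emph{An equilibrium reveals the signs.}
Assume \eqref{eq:good}, so that $\norm{R}\le1$. For
$\varphi=(x\oplus u\oplus0)/\sqrt2$, the bounds \eqref{eq:mean} and
\eqref{eq:good} give $\Phi^*(\varphi\varphi^*)\ge\theta(vv^*-2\mu I)$. If Alice
mixes $\varphi$ equally with a state in the third summand, Bob faces an operator
that is at least
\[
\tfrac12\Lambda+\tfrac12\theta(vv^*-2\mu I)\ge\theta(\tfrac12-\mu)I .
\]
Thus $\alpha\ge\theta(\frac12-\mu)$, and every $\varepsilon$-equilibrium
$(\rho,\sigma)$ satisfies
\[
\ip{\rho}{\Phi(vv^*)}\ge\alpha-\varepsilon\ge\theta(\tfrac12-2\mu).
\]
On the other hand, $\Lambda v=0$, and the $(1,2)$ block of $\Phi(vv^*)$ is
within $2\mu\theta$ of $\theta xu^*$. Writing $\rho_{12}$ for the corresponding
block of $\rho$, we get
\[
\ip{\rho}{\Phi(vv^*)}\le\theta\bigl(2\re(x^*\rho_{12}u)+2\mu\bigr).
\]
The real vector $\xi=\re(\rho_{12}u)$ is determined by the output, has norm at
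most one, and satisfies
\begin{equation}\label{eq:corr}
x^*\xi\ge\tfrac14-2\mu=\tfrac18 .
\end{equation}

\medskip\noindent\emph{Counting information.}
Consider a correct algorithm that reads at most $K$ entries. We may assume that
it respects this bound, and outputs states, even when $\norm{R}>1$. Let
$\mathbb P$ be the joint distribution of $\chi$, the algorithm's coins and the
answers to its reads. Let $\mathbb P_0$ be the same distribution when all
$c_{g,h}$ are unbiased. A sign of mean $t$ has relative entropy at most $t^2$
with respect to an unbiased sign. By the chain rule,
$D(\mathbb P\,\|\,\mathbb P_0)\le K\beta^2/d$.

Under $\mathbb P$, the event \eqref{eq:corr} has probability at least
$0.97\cdot\frac23>\frac12$. Under $\mathbb P_0$, the vector $\xi$ is independent
of $\chi$, so Hoeffding's inequality bounds its probability by $e^{-q/128}$. The
data processing inequality now gives
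\[
K\beta^2/d\ge q/256-\ln2 .
\]
Therefore $K=\Omega(dq/\beta^2)=\Omega(sn/\varepsilon^2)$.
\end{proof}

\section{A Smaller Parallel Simulation of $\mathrm{QRG}(1)$}\label{sec:qrg}

A promise problem is in $\mathrm{QRG}(1)$ if there is a polynomial-time quantum
referee whose acceptance probability, as a game, has value at least $2/3$ on
yes-inputs and at most $1/3$ on no-inputs. We take the referee to be a unitary
circuit $Q$ acting on two $p$-qubit messages and on ancillas initialized to
zero. Let $\abs{Q}$ count its gates and qubits, and put $n=m=2^p$. In this
section size and depth count elementary gates, and no random access memory is
assumed.

\begin{theorem}\label{thm:qrg}
An $\varepsilon$-equilibrium of the game defined by $Q$ can be found with
probability at least $2/3$ by a quantum circuit of depth
$\poly(\abs{Q},1/\varepsilon)$ and size $2^p\poly(\abs{Q},1/\varepsilon)$. The
output is a classical description of two mixtures of $\poly(p,1/\varepsilon)$
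pure states. The referee is used only through calls to $Q$ and $Q^*$.
\end{theorem}

Running the referee on the output states estimates the value. Every problem in
$\mathrm{QRG}(1)$ with $p$-qubit messages is therefore decided in polynomial
depth and size $2^p$ times a polynomial. The same holds if the gap between
yes-inputs and no-inputs is only inverse polynomial, with no need to lengthen
the messages by repetition.

Let $\Pi$ project onto acceptance, let $U=Q^*(2\Pi-I)Q$, and let
$R=(I\otimes\bra0)U(I\otimes\ket0)$. This is the same game with payoffs $\pm1$.
A controlled $U$ requires only a controlled $2\Pi-I$.

We cannot afford to write down $\Phi(\sigma)$, so we estimate its products with
vectors. The error must be small in each fixed direction, because the matrix
exponential may amplify one direction far more than the others. The next lemma
provides this. It uses a random Hadamard rotation \cite{AC09} and tomography by
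interference with a known state (compare \cite{ACGN23}).

\begin{lemma}\label{lem:product}
Given classical descriptions of unit vectors $x\in\A$ and $w\in\B$, and
$\tau\in(0,1)$, a quantum circuit of size $n\poly(\abs{Q},1/\tau)$ and depth
$\poly(\abs{Q},1/\tau)$ can output a vector $\Phi(ww^*)x+\xi$ with
\[
\E\,\xi\xi^*\le(\tau^2/n)\,I .
\]
\end{lemma}

\begin{proof}
Let $V$ be a diagonal matrix of random signs followed by the Hadamard transform,
and put $h=V\Phi(ww^*)x$. Since $\norm{\Phi(ww^*)x}\le1$, Hoeffding's inequality
gives $\E\max_a n\abs{h_a}^2=O(p)$.

Let $U_x$ and $U_w$ be unitaries preparing $x$ and $w$ from $\ket0$, and let $u$
be the uniform unit vector in $\A$. Prepare the state
\[
\tfrac1{\sqrt2}\,\ket0\,\ket{u,0,0}+
\tfrac1{\sqrt2}\,\ket1\,
(V\otimes U_w^*\otimes I)\,U\,(U_x\otimes U_w\otimes I)\ket{0,0,0}.
\]
Measure the first qubit in the Hadamard basis, obtaining a sign $c$, and measure
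the rest in the standard basis. The outcome $(c,a,0,0)$ has probability
$\abs{n^{-1/2}+ch_a}^2/4$. On this outcome record the vector $c\sqrt n\,e_a$,
and on all outcomes not of this form record zero. Given $V$, the recorded vector
has mean $\re h$, and its second moment matrix is diagonal with entries
$(1+n\abs{h_a}^2)/2$. Inserting a phase $-i$ in the second branch estimates the
imaginary part in the same way.

Average $K$ independent runs of each kind, all with the same $V$, and apply
$V^*$ by a fast Hadamard transform. The error satisfies
$\E\,\xi\xi^*\le O(p/K)\,I$. This is at most $(\tau^2/2n)I$ for a suitable
$K=O(pn/\tau^2)$.

Separate circuits for the $K$ runs would have total size about $n^2$, so the
runs must share their data. The unitaries $U_x$ and $U_w$ each consist of $p$
rotations and a phase, whose angles are looked up in a table of $O(n)$ numbers
\cite{GR02}. The tables are computed from partial sums of squared amplitudes.
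The signs in $V$ require one more lookup. Beals et al.\ \cite{B13} show, using
sorting networks, that $K$ simultaneous coherent lookups in a common table of
$O(K)$ words of $b$ bits can be performed in size $K\poly(b,\log K)$ and depth
$\poly(b,\log K)$. We perform all runs together, using $O(p)$ such steps.

Finally, the output always has norm $O(\sqrt n)$. A precision of
$O(\log(n/\tau))$ bits therefore changes $\E\,\xi\xi^*$ by at most $\tau^2/2n$
in norm.
\end{proof}

The next lemma shows that errors of this kind accumulate only linearly when an
exponential is applied to a Gaussian vector.

\begin{lemma}\label{lem:euler}
Let $H$ be an $n\times n$ Hermitian matrix with $\norm{H}\le1$. Let $\beta\ge0$,
let $J\ge\beta$ be a positive integer, let $\delta=\beta/(2J)$, and suppose
$2\beta\tau\le1$. Starting from a standard complex Gaussian vector $x_0=g$, let
\[
x_{j+1}=x_j+\delta(Hx_j+\xi_j),\qquad\text{where}\quad
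\E[\xi_j\xi_j^*\mid x_j]\le(\tau^2/n)\norm{x_j}^2I .
\]
Then
\[
\E\norm{x_J-e^{\beta H/2}g}^2\le
\Bigl(2\beta\tau+\frac{\beta^2}{4J}\Bigr)^2\tr e^{\beta H}.
\]
\end{lemma}

\begin{proof}
Let $B=I+\delta H\ge\frac12I$ and $b_j=\frac1n\tr B^{2j}$. Chebyshev's sum
inequality, applied to the eigenvalues of $B$, gives $b_ib_j\le b_{i+j}$. Also
$b_{j-1}\le4b_j$. For a random vector $y$, write $[y]=(\E\norm{y}^2)^{1/2}$, so
that $[B^jg]=\sqrt{nb_j}$. We prove by induction that
\begin{equation}\label{eq:ind}
[x_j-B^jg]\le2\beta\tau\sqrt{nb_j}.
\end{equation}
This is trivial for $j=0$. If it holds for all $i<j$, then
$[x_i]\le2\sqrt{nb_i}$. The hypothesis on $\xi_i$ gives
\[
[B^{j-1-i}\xi_i]\le\tau\sqrt{b_{j-1-i}}\,[x_i]
\le2\tau\sqrt{nb_{j-1}}\le4\tau\sqrt{nb_j}.
\]
Since $x_j-B^jg=\delta\sum_{i<j}B^{j-1-i}\xi_i$ and $\delta j\le\beta/2$, the
triangle inequality proves \eqref{eq:ind}.

For $\abs{t}\le1/2$ we have $t-t^2\le\ln(1+t)\le t$. The commuting matrices
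$B^J$ and $e^{\beta H/2}$ therefore satisfy
\[
(1-J\delta^2)\,e^{\beta H/2}\le B^J\le e^{\beta H/2}.
\]
Hence $nb_J\le\tr e^{\beta H}$ and
$[B^Jg-e^{\beta H/2}g]\le J\delta^2(\tr e^{\beta H})^{1/2}$. Adding this to
\eqref{eq:ind} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qrg}]
Run the algorithm of Figure~\ref{fig:alg} with the states of
Lemma~\ref{lem:sketch}, for $k=O(L^2/\varepsilon)$ sufficiently large. Let
$\textsc{Sample}$ return $f=F(z)$, represented implicitly by the vectors that
define $z$. Each component of $X_t$ or $Y_t$ then has the form $\beta H$ with
$0\le\beta\le T$. Here $H$ is $\Phi(\omega)$ or $-\Phi^*(\omega)$, for a known
mixture $\omega$ of at most $kT$ pure states.

To estimate $Hx$, apply Lemma~\ref{lem:product} to $x/\norm{x}$ and each pure
state of $\omega$, take the weighted average, and multiply by $\norm{x}$. The
map $\xi\mapsto\xi\xi^*$ is convex in the semidefinite order, so the error
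satisfies the hypothesis of Lemma~\ref{lem:euler}. With $\tau=1/(4kT)$ and
$J=kT^2$, that lemma produces vectors satisfying \eqref{eq:vec}. Thus
\eqref{eq:spec} holds, and Lemma~\ref{lem:outer} gives correctness.

The computation consists of $\poly(p,1/\varepsilon)$ uses of
Lemma~\ref{lem:product} and as many elementary operations on vectors of length
$n$. These have the claimed total size and depth. As for precision, an error made
in rounding $g$ or $x_j$ is multiplied by a power of $B$ of norm at most
$e^{T/2}$, whereas $\tr e^{\beta H}\ge e^{-T}$. Also, each step multiplies
$\norm{x_j}$ by at most $O(\sqrt n)$. Numbers with $\poly(p,1/\varepsilon)$ bits
therefore suffice.
\end{proof}

The factor $2^p$ cannot be reduced by a black-box simulation of polynomial
depth. This follows from the known lower bound for parallel search
\cite{BBBV97,Zal99}, whose proof we recall. Compare the referee that always
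rejects with the referee that accepts exactly when Alice's message is measured
to be a string $y$. Their values are $0$ and $1$. Suppose a circuit makes $K_t$
calls in layer $t$, with $K$ calls in $D$ layers altogether. In the run with the
rejecting referee, let $q_{t,y}$ be the probability that some call in layer $t$
has Alice's register equal to $y$. Then $\sum_yq_{t,y}\le K_t$. The final states
of the two runs differ in norm by at most $2\sum_t\sqrt{q_{t,y}}$, whose average
over $y$ is at most $2\sqrt{DK/2^p}$. Hence $K=\Omega(2^p/D)$.

\section{Conclusion}

Equilibrium points of non-interactive zero-sum quantum games can be approximated
in parallel from a small sample of the payoff observable. In the range of
Theorem~\ref{thm:lower}, the number of entries needed is
$\min\{s(n+m)/\varepsilon^2,\,snm\}$ up to logarithmic factors. For dense games
with messages of equal dimension, the optimal sublinear work is attained in
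depth $\tO(1/\varepsilon)$. When the referee is a black-box circuit, the optimal
size of a polynomial-depth quantum simulation is $2^p$ up to polynomial factors.

Two questions remain. For very sparse games, our work exceeds the number of
entries read by a factor of about $\varepsilon^{-5/2}$. Can this factor be
removed? Also, the simulation in Theorem~\ref{thm:qrg} stores vectors of length
$2^p$. Is there a quantum simulation that runs in time
$2^{O(p)}\poly(\abs{Q},1/\varepsilon)$ and uses only polynomial space?

\begin{thebibliography}{ACGN23}\small

\bibitem[AC09]{AC09} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss
transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39, 2009.

\bibitem[ACGN23]{ACGN23} J.~van Apeldoorn, A.~Cornelissen, A.~Gily\'en and
G.~Nannicini. Quantum tomography using state-preparation unitaries.
\emph{SODA}, 2023.

\bibitem[AK07]{AK07} S.~Arora and S.~Kale. A combinatorial, primal-dual approach
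to semidefinite programs. \emph{STOC}, 2007.

\bibitem[Alo21]{Alo21} N.~Alon. Explicit expanders of every degree and size.
\emph{Combinatorica} 41, 2021.

\bibitem[AM07]{AM07} D.~Achlioptas and F.~McSherry. Fast computation of low-rank
matrix approximations. \emph{J. ACM} 54, 2007.

\bibitem[B$^+$13]{B13} R.~Beals, S.~Brierley, O.~Gray, A.~Harrow, S.~Kutin,
N.~Linden, D.~Shepherd and M.~Stather. Efficient distributed quantum computing.
\emph{Proc. R. Soc. A} 469, 2013.

\bibitem[BBBV97]{BBBV97} C.~Bennett, E.~Bernstein, G.~Brassard and U.~Vazirani.
Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26, 1997.

\bibitem[BBN13]{BBN13} M.~Baes, M.~B\"urgisser and A.~Nemirovski. A randomized
mirror-prox method for solving structured large-scale matrix saddle-point
problems. \emph{SIAM J. Optim.} 23, 2013.

\bibitem[BDGV26]{BDGV26} F.~Brand\~ao, A.~Dalzell, A.~Gily\'en and
F.~Vasconcelos. Solving sparse SDPs in sublinear time: a classical algorithm
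inspired by the quantum OR lemma. arXiv:2609.40302, 2026.

\bibitem[BvH16]{BvH16} A.~Bandeira and R.~van Handel. Sharp nonasymptotic bounds
on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44,
2016.

\bibitem[GH11]{GH11} D.~Garber and E.~Hazan. Approximating semidefinite programs
in sublinear time. \emph{NIPS}, 2011.

\bibitem[GK95]{GK95} M.~Grigoriadis and L.~Khachiyan. A sublinear-time
randomized approximation algorithm for matrix games. \emph{Oper. Res. Lett.} 18,
1995.

\bibitem[GR02]{GR02} L.~Grover and T.~Rudolph. Creating superpositions that
correspond to efficiently integrable probability distributions.
arXiv:quant-ph/0208112, 2002.

\bibitem[GW13]{GW13} G.~Gutoski and X.~Wu. Parallel approximation of min-max
problems. \emph{Comput. Complexity} 22, 2013.

\bibitem[JNT11]{JNT11} A.~Juditsky, A.~Nemirovski and C.~Tauvel. Solving
variational inequalities with stochastic mirror-prox algorithm.
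\emph{Stochastic Systems} 1, 2011.

\bibitem[JW09]{JW09} R.~Jain and J.~Watrous. Parallel approximation of
non-interactive zero-sum quantum games. \emph{CCC}, 2009. arXiv:0808.2775.

\bibitem[KW92]{KW92} J.~Kuczy\'nski and H.~Wo\'zniakowski. Estimating the
largest eigenvalue by the power and Lanczos algorithms with a random start.
\emph{SIAM J. Matrix Anal. Appl.} 13, 1992.

\bibitem[Nem04]{Nem04} A.~Nemirovski. Prox-method with rate of convergence
$O(1/t)$ for variational inequalities with Lipschitz continuous monotone
operators and smooth convex-concave saddle point problems.
\emph{SIAM J. Optim.} 15, 2004.

\bibitem[SV14]{SV14} S.~Sachdeva and N.~Vishnoi. Faster algorithms via
approximation theory. \emph{Found. Trends Theor. Comput. Sci.} 9, 2014.

\bibitem[Tro16]{Tro16} J.~Tropp. The expected norm of a sum of independent
random matrices: an elementary approach. \emph{High Dimensional Probability
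VII}, 2016.

\bibitem[V$^+$25]{V25} F.~Vasconcelos, E.-V.~Vlatakis-Gkaragkounis,
P.~Mertikopoulos, G.~Piliouras and M.~Jordan. A quadratic speedup in finding
Nash equilibria of quantum zero-sum games. \emph{Quantum} 9, 2025.
arXiv:2311.10859.

\bibitem[Zal99]{Zal99} C.~Zalka. Grover's quantum searching algorithm is
optimal. \emph{Phys. Rev. A} 60, 1999.

\end{thebibliography}

\end{document}
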